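# Nearly quadratic storage capacity in neural networks with auto-interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auto-interactions let $N$ binary neurons hold far more than $N$ random patterns as fixed points, but with Hebbian couplings these fixed points do not correct errors. We determine what other couplings can achieve. We construct asymmetric pairwise couplings, without hidden neurons, that store $N^2/(\ln N)^C$ unbiased random patterns. Each pattern is recovered exactly, with high probability, from any number of random errors up to a fixed fraction below one half. No couplings can do this for more than $O(N^2\ln N)$ patterns. For symmetric couplings and asynchronous updates, the instability persists at all times and under every learning rule, so the capacity stays linear.

## 1. Introduction

A Hopfield network [1] stores binary patterns as attractors of a threshold dynamics with pairwise couplings. It serves as an associative memory if a corrupted pattern is carried back to the original. The basic question is how many random patterns $P$ can be stored in this way by $N$ neurons, or equivalently how large the load $\alpha=P/N$ can be.

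The Hebbian rule gives approximate retrieval up to $\alpha\approx0.14$ [2], and the projection rule stores up to $N$ patterns exactly [3, 4]. Without diagonal terms no rule can exceed $\alpha=2$ [5, 6]. Larger capacities are known for sparse patterns [7], for higher-order interactions [8], and for structured attractors that cannot be chosen freely [9, 10].

Diagonal terms, or auto-interactions, remove the bound $\alpha\le2$ on fixed points. With the Hebbian diagonal, the patterns become fixed points again at $\alpha\gg1$ [11, 12]. Rocchi, Saad and Tantari [13] showed, by a one-step analysis, that these fixed points fail to repair even a single flipped neuron. Gosti et al. [14] then proposed making whole neighbourhoods of the patterns stationary, which tolerates errors but does not remove them. To our knowledge, no pairwise network of $N$ binary neurons has been shown to correct errors in a superlinear number of unbiased random patterns.

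Here we show that auto-interactions raise this capacity to $N^{2-o(1)}$, and that the exponent 2 is optimal. We also extend the conclusion of [13] from one step of the Hebbian model to the whole asynchronous evolution of every symmetric network. Section 2 defines the dynamics and states the results. Section 3 constructs the couplings, and Sec. 4 proves that they correct errors. Section 5 bounds the capacity and the retrieval time, and Sec. 6 treats symmetric couplings.

## 2. Dynamics of the network

The neurons $s_i\in\{-1,+1\}$, $i=1,\dots,N$, are updated by

$$
s_i\leftarrow\operatorname{sign}\Big(\sum_{j=1}^N J_{ij}s_j\Big). \tag{1}
$$

The sum is the *field* of neuron $i$, and a zero field leaves $s_i$ unchanged. A parallel step updates all neurons at once. A sequential step updates them one by one in a fixed order. The patterns $\xi^1,\dots,\xi^P$ are independent and uniform on $\{\pm1\}^N$, and the real matrix $J$ may depend on them in any way.

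Flipping $\xi^\mu$ on a set $F$ of sites gives the *cue* $\xi^{\mu,F}$. Let $p_\mu^K(T)$ be the fraction of sets $F$ of size $K$ for which the trajectory from the cue is not exactly at $\xi^\mu$ after $T$ steps. Reference [13] studies its average for $T=1$ and $J_{ij}=P^{-1}\sum_\nu\xi_i^\nu\xi_j^\nu$.

If every single error must be repaired in one parallel step, auto-interactions do not help. Adding the conditions on neuron $i$ at the pattern and at the cue gives $\xi_i^\mu\sum_{j\ne i}J_{ij}\xi_j^\mu>0$, so $\alpha\le2$ again. Longer trajectories escape this argument.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Fix $\rho<1/2$ and let $P\le N^2/(\ln N)^C$. With probability $1-o(1)$ there is a matrix $J$ for which all patterns are fixed points and*

$$
\max_\mu\ \max_{1\le K\le\rho N}\ p_\mu^K(T)=o(1),\qquad T=\lceil N(\ln N)^C\rceil .
$$

*This holds for parallel updates, and for sequential updates in a suitable fixed order.*

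The number of patterns is optimal up to powers of $\ln N$, and so is the retrieval time at that load.

**Theorem 2.** *Let $\alpha\ge1$. With probability $1-o(1)$, the following hold for every $J$ that has all patterns as fixed points and every $1\le K\le N/2$.*

*(a) All but a fraction $4N\log_2(2e\alpha)/\alpha$ of the cues with $K$ errors are themselves fixed points.*

*(b) If at least half of these cues are retrieved within $T$ steps, then $T>\alpha\log_2\binom NK\big/\big(8N\log_2(e\alpha)\big)$.*

With sequential updates, the couplings of Theorem 1 have to be asymmetric.

**Theorem 3.** *There are absolute constants $C,\alpha_0$ such that, for $\alpha\ge\alpha_0$, the following holds with probability at least $1-Ce^{-N}$. Let $J$ be any symmetric matrix that has all patterns as fixed points, and let $F$ be any nonempty set of sites. Then at most $CN(\ln\alpha)^3$ patterns $\xi^\mu$ can be reached from $\xi^{\mu,F}$ by single-neuron updates, in any order and after any time.*

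## 3. Construction of the couplings

An auto-interaction keeps a neuron frozen until it receives a strong field. A block of neurons has almost no magnetisation in a random pattern, so its two fully aligned states are free to carry signals. We use such blocks as temporary logical units. They detect that the state is not a pattern, identify the pattern, read it from the couplings and write it on the network. They must then restore their own neurons without restarting the process.

Several ingredients are classical: simulating automata with threshold neurons [15], carrying a bit on a bundle of neurons [16], and storing data in the digits of a real weight [17]. The difficulty here is that no neuron is spare, since each must end in its prescribed random state.

### 3.1 Units and commands

Throughout, $N$ is large, and constants in $O(\cdot)$ may depend on $\rho$. Set

$$
L=\ln N,\quad \varepsilon=L^{-10},\quad \tau=L^{-8},\quad k=2\lceil L^{24}\rceil,\quad m_*=(1-2\rho)/3 .
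$$

Let $A=2^D$ satisfy $N/2<AL^\gamma\le N$, with $\gamma$ fixed below. By adding independent patterns we may assume $P=A^2$. Divide the patterns into $A$ groups $G_a$ of size $A$, and write $\mu=(a,b)$, where the position $b$ has $D$ binary digits.

The neurons are split into a control set $\mathcal M$, a register $R$ with $|R|=|\mathcal M|$, and a bulk $V$ of $n$ neurons. The bulk has two halves $V_1,V_2$, and we fix $U\subset R$ with $|U|=A$. The components below need $|\mathcal M|\le AL^{\gamma_0}$, where the absolute constant $\gamma_0$ does not depend on $\gamma$. We take $\gamma=\max(\gamma_0+2,60)$, so that $n=N(1-O(L^{-2}))$. The overlaps are

$$
m_\nu(s)=\frac1n\sum_{j\in V}\xi_j^\nu s_j .
$$

We specify $J$ by giving each field as a linear form in $s$.

A *unit* $u$ is a list of $k$ neurons, with magnetisation $M_u=k^{-1}\sum_{i\in u}s_i$. It has *value* $\pm1$ if $M_u=\pm1$, and value $0$ if $|M_u|\le\varepsilon$. Let $e_i=\pm1$ alternate along each unit.

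A *port* $\pi$ is a list of $k$ units. It *displays* $w\in\{\pm1\}^k$ if its $l$-th unit has value $w_l$ for every $l$. It is *silent* if all its units have value 0. Put $O_\pi(w)=k^{-1}\sum_l w_lM_{\pi,l}$.

Our *words* are the vectors $(-1)^{Hx}$, where $x$ has $\lceil\log_2N\rceil+2$ bits and $H$ is a binary matrix with $k$ rows. Choose $H$ so that distinct words satisfy $|w\cdot w'|\le\varepsilon k$. A random $H$ works, by Hoeffding's inequality and a union bound.

Certain disjoint unions of units will be called *cells*. Give distinct words $w_i$ and $w_Z$ to all neurons $i$ and cells $Z$. Neuron $i$ *listens* to $\pi$ if its field contains

$$
20\,[\,O_\pi(w_i)+e_iO_\pi(w_Z)\,], \tag{2}
$$

where the second term is present only if $i$ lies in a cell $Z$. Each neuron listens to at most three ports, and $I_i(s)$ denotes the sum of its terms (2).

Suppose that every port is silent or displays a word, up to sign. Then $I_i=O(\varepsilon)$ unless $i$ is addressed. Displaying $\pm w_i$ *writes* $\pm1$ on neuron $i$. Displaying $w_Z$ *clears* $Z$, that is, sets $s_i=e_i$ on it. Whenever we use these commands, the rest of the field is below 10 in absolute value.

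The neurons of $V\cup R$, and one reference neuron $o\in\mathcal M$, have field $s_i+I_i$.

### 3.2 Transmission of commands

A *copy unit* has one or two children, and its fields are

$$
s_i+2\sum_{u\text{ child}}M_u+I_i. \tag{3}
$$

It is frozen if its children have value 0. If one child has value $\pm1$ and the other, if any, has value 0, it takes the nonzero value.

For each $d=0,\dots,D$, divide the groups into consecutive blocks of $2^d$. Build on each block a complete binary tree of ports of height $d$, with one leaf per group. The leaves are the output ports of the processors of Sec. 3.5. Every other port is a cell of copy units, whose $l$-th unit has as children the $l$-th units of the two ports below.

The root of the tree of height $D$ is the *main port*. Every neuron outside it listens to it. The non-leaf ports of a tree of height $d\ge1$ also listen to the roots of the two trees of height $d-1$ in the same block. Each tree can therefore be repaired through a lower one.

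### 3.3 Detection of errors

A *sentinel* is a unit with a sign $\sigma=\pm1$ and fields

$$
3s_i+2s_o+\sigma g_i(s),\qquad g_i=f_i+\sigma I_i . \tag{4}
$$

If $|g_i|<1$, neuron $i$ is frozen. If $|g_i|<5$, it can change only to $s_o$. If $\sigma=s_o$ and $g_i>1$, it takes the state $s_o$. We use two kinds of sentinel, each built with both signs.

*Coarse sentinels.* Define $\lambda>0$ by $e^{-\lambda^2/2}=L^{20}/A$, so that $\lambda^2\sim2L$. Draw $A$ independent vectors $z\in\mathbb R^V$ with independent $\mathcal N(0,1/(n\lambda^2))$ entries. For each of them set

$$
f_i(s)=z\cdot s-\sum_{\nu\in S}(z\cdot\xi^\nu)\,m_\nu(s),\qquad S=\{\nu:|z\cdot\xi^\nu|>1-\tau\}. \tag{5}
$$

*Fine sentinels.* Let $\Pi_a$ project $\mathbb R^V$ onto the orthogonal complement of the patterns of $G_a$. For each group draw $\lceil L^2\rceil$ independent vectors $v=\Pi_a\zeta/(L\sqrt n)$, with $\zeta$ standard Gaussian. For each of them set

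$$
f_i(s)=Y_i\cdot s+v\cdot s-M_{\mathrm{guard}(a)} . \tag{6}
$$

The *guard* is a unit of processor $a$, defined below. The vector $Y_i\in\mathbb R^V$ is the shortest one for which

$$
g_i(\xi^\nu)=1-1/N\qquad\text{for all }\nu\in G_a. \tag{7}
$$

The sentinels are the leaves of a further tree of copy units, all at the same depth $O(L)$. This tree, with its leaves, is one cell, the *alarm*. Let $M_{\rm al}$ be the magnetisation of its root.

Put $G_{a,0}=G_a$. For $1\le j\le D$, let $G_{a,j}$ contain the patterns $(a,b)$ for which the $j$-th digit of $b$ is 1. For each $a$, $j$ and $\sigma=\pm1$ there is a *label* unit $\ell_{a,j,\sigma}$ with fields

$$
s_i+\sigma\Big(1-\frac{m_*}4\Big)M_{\rm al}+\frac12\sum_{\nu\in G_{a,j}}m_\nu+I_i . \tag{8}
$$

The labels of group $a$ form a cell. They also listen to that group's port of height 0.

### 3.4 Storage of the patterns

Each group has four *readers*. A reader is a unit and a cell, and has an extra word $w'$ of its own. It has an address set $X$, a working set $j_1,\dots,j_r$, and a string $t^\mu\in\{\pm1\}^r$ for each $\mu=(a,b)$ in the group:

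| Reader | $X$ | Address of $\mu$ | Working set | $t^\mu$ |
|---|---|---|---|---|
| 1 | $U$ | $+1$ at $b$, $-1$ elsewhere | $V_1$ | $\xi^\mu$ on $V_1$ |
| 2 | $U$ | as for reader 1 | $V_2$ | $\xi^\mu$ on $V_2$ |
| 3 | $V$ | $\xi^\mu$ on $V$ | $R$ | $\xi^\mu$ on $\mathcal M$ |
| 4 | $V$ | as for reader 3 | $R$ | $\xi^\mu$ on $R$ |

In each row the $A$ addresses are linearly independent; for $X=V$ this is Lemma 1(a) below. Hence there is $y\in\mathbb R^X$ whose product with the address of $\mu$ is $\sum_l2^{-l}t_l^\mu+2^{-r}$ for every $\mu\in G_a$. The fields of the reader are

$$
s_i+I_i-\kappa_iO_{\rm main}(w')+\eta\Big(y\cdot s-\sum_{l=1}^r2^{-l}s_{j_l}\Big). \tag{9}
$$

Here $\eta>0$ is so small that the last term is always at most $\varepsilon$ in absolute value. The constant $\kappa_i$ is $e_i$ plus the value of $I_i$ when the main port displays $w'$.

If the reader has been cleared and the main port displays $w'$, the first three terms cancel exactly. The whole unit then takes the sign of the bracket, and keeps it while the command persists and afterwards.

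To *extract* $t^\mu$, with its address in place, first write $-1$ on the working set. Then, for $l=1,\dots,r$, write $+1$ on $j_l$, clear the reader, display $w'$, and write the reader's value on $j_l$. If the earlier bits are correct, the bracket equals

$$
2^{-l}(t_l^\mu-1)+\sum_{l'>l}2^{-l'}(t_{l'}^\mu+1)+2^{-r}.
$$

This is at least $2^{-r}$ if $t_l^\mu=1$, and at most $-2^{-r}$ otherwise. So the reader returns $t_l^\mu$, and the working set ends in the state $t^\mu$.

### 3.5 The processors

Processor $a$ consists of *gates*. A gate is a unit with at most two input units $u$, coefficients $c_u\in\{-1,1,2\}$, and fields

$$
s_i+\frac2{m_*}\sum_{\nu\in G_a}\xi_i^\nu m_\nu+\Big(2+\frac2{m_*}\Big)\sum_uc_uM_u+I_i . \tag{10}
$$

Section 4 shows that, during the retrieval of a pattern of $G_a$, its next value is $\operatorname{sgn}\sum_uc_u\,\mathrm{value}(u)$, with $\operatorname{sgn}0=0$.

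The input gates are $x_j=\operatorname{sgn}(\ell_{a,j,+}+\ell_{a,j,-})$, and $x_0$ is the guard. Two layers of gates compute

$$
B(x,y)=\operatorname{sgn}\big(\operatorname{sgn}(y+2x)-\operatorname{sgn}y\big).
$$

For $x\in\{0,1\}$ and $y\in\{0,\pm1\}$, this is 1 if $x=1$ and $y\ne1$, and 0 otherwise.

Let $\Gamma_d$ be the set of non-leaf ports above leaf $a$ in its tree of height $d$. Given $b$, the processor runs the following program. Steps 1–6 use the main port, and each command is followed by a wait long enough for it to act.

1. Write the address of $\mu=(a,b)$ on $U$.
2. Extract with readers 1 and 2.
3. Clear the alarm.
4. Extract with reader 3, writing each bit $\xi_i^\mu$ on neuron $i\in\mathcal M$ as it is found, with two exceptions. Discard the bits of processor $a$. Save, without writing them, the bits of the labels and readers of group $a$ and of $\Gamma_1,\dots,\Gamma_D$.
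5. Extract with reader 4.
6. Clear the four readers and write their saved bits.
7. For $d=D,\dots,1$, use the tree of height $d-1$ to clear the ports of $\Gamma_d$ from the bottom up, and then to write their saved bits.
8. Use the port of height 0 to clear the labels and write their saved bits. Halt.

We give all processors equally many units, and enumerate $\mathcal M$ so that each unit, port and processor is an interval. Bits are written in this order.

The program needs $L^{O(1)}$ bits of memory, for $b$, some counters and the $O(D^2k^2)$ saved bits. One transition involves only counting, comparisons with $L^{O(1)}$ fixed indices, memory access and the parities $Hx$. It is therefore a Boolean circuit of size $L^{O(1)}$, with an absolute exponent. This gives the bound on $|\mathcal M|$ used in Sec. 3.1.

Arrange this circuit in layers and feed the last layer into the first. Bits are the values 0 and 1, and each layer carries a power bit $p$, equal to 1 when the layer is active. OR is $\operatorname{sgn}(x+y)$, NOT is $\operatorname{sgn}(p-x)$, and a reader $y$ enters through $B(p,y)$. Apart from the inner gates of $B$, a layer of zeros produces zeros. Thus a single active layer travels round the ring.

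Each unit of an output port is a gate $\operatorname{sgn}(x^+-x^-)$ fed by two bits of the last layer. The port displays a command for one step and is otherwise silent.

The first layer also receives the signals $B(x_j,x_j')$, where $x_j'$ is a copy of $x_j$ delayed by one step. Each gives a single pulse when $x_j$ turns on, and none when it turns off. These pulses start the ring by loading the power bit and the digits of $b$. The program halts by setting the whole last layer, including its power bit, to 0.

## 4. Stability of the fixed points

Fix $\mu=(a,b)$ and $1\le K\le\rho N$, and let $F$ be uniform of size $K$. Call an event *negligible* if its probability over the patterns, the Gaussian vectors and $F$ is $O(N^{-10})$. We often use Hoeffding's bound

$$
\Pr(|u\cdot x|>L\|u\|)\le2e^{-L^2/2}
$$

for a uniform sign vector $x$ independent of $u$. It survives any union over $N^{O(1)}$ events.

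### 4.1 Noise estimates

Call a state of $V$ *admissible* if it consists of at most five intervals, each carrying $\xi^\mu$, the cue or a constant, with all constant intervals inside one half of $V$. Every bulk state produced by the program is admissible.

**Lemma 1.** *Outside a negligible event:*

*(a) For any set of at most $AL^{21}$ patterns, the matrix $(m_\nu(\xi^{\nu'}))$ has its eigenvalues in $[1/2,2]$.*

*(b) Every unit has value 0 in every pattern. It also has value 0 when it carries $\xi^\mu$ on an initial segment and either the cue or $e$ on the rest.*

*(c) In every admissible state $m_\mu\ge m_*$. In each sum over $\nu$ in (8) and (10), the terms $\nu\ne\mu$ add up to at most $\varepsilon$ in absolute value.*

*Proof.* Part (a) is the restricted isometry property of sign matrices [19]. For an absolute $c>0$, with probability at least $1-2e^{-cn}$ these eigenvalue bounds hold for all sets of at most $cn/\ln P$ columns.

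Part (b) follows from Hoeffding's bound, since $L/\sqrt k+1/k\le\varepsilon$.

There are $N^{O(1)}$ admissible states, and each depends only on $\xi^\mu$ and $F$. Each sum in (c) is therefore $1/n$ times a sum of at most $An$ independent signs, and is bounded by $L\sqrt{A/n}\le\varepsilon$.

Finally, an interval of length $r$ contributes to $m_\mu$ the amount $r/n$, $(1-2K/N)r/n+O(\varepsilon)$ or $O(\varepsilon)$, according to its type. For the cue we use Hoeffding's inequality for sampling without replacement. Hence $m_\mu\ge(1-2\rho)/2-o(1)$. ∎

**Lemma 2.** *Outside a negligible event:*

*(a) Suppose that $V$ carries $\xi^\mu$, that $I_i=O(\varepsilon)$, and that the guards of the other groups have value 0. Suppose also that either guard $a$ has value 1, or both guard $a$ and the main port carry $\xi^\mu$. Then the sentinel neuron $i$ has $|g_i|<1$.*

*(b) Except for a fraction $O(L^{-2})$ of the sets $F$, the following holds at the cue. All sentinel neurons have $|g_i|\le4+O(\varepsilon)$, and for each sign $\sigma$ some sentinel of that sign has $g_i>1$ on all its neurons. The same is true if guard $a$ is first reset to $\xi^\mu$.*

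*Proof.* Write $s$ for the cue and $\delta=|F\cap V|/n$, so that $m_\mu(s)=1-2\delta$.

*Coarse sentinels.* The variables $z\cdot\xi^\nu$, $z\cdot s$ and $z\cdot(s-m_\mu(s)\xi^\mu)$ are centred Gaussians of variance at most $\lambda^{-2}$. All of them, for all $z$ and $\nu$, are bounded by 4 except with probability $O(N^3e^{-8\lambda^2})=N^{-13+o(1)}$.

We may also assume $\lambda^2\|z\|^2\le1+1/L$. Given such a $z$, each pattern lies in $S$ independently, with probability $O(L^{20}/A)$ by Hoeffding's inequality. Chernoff's bound gives $|S|\le AL^{21}$. By Lemma 1(a), the vector

$$
\Delta=\frac1n\sum_{\nu\in S\setminus\{\mu\}}(z\cdot\xi^\nu)\,\xi^\nu\in\mathbb R^V
$$

then has $\|\Delta\|^2\le32AL^{21}/n$. It is independent of $(\xi^\mu,s)$, so its products with both are at most $\varepsilon$ in absolute value. Whether or not $\mu\in S$, Eq. (5) now gives

$$
|f_i(\xi^\mu)|\le1-\tau+\varepsilon,\qquad |f_i(s)|\le4+\varepsilon .
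$$

Since $\varepsilon=o(\tau)$, this proves the required upper bounds for coarse sentinels.

Suppose $\delta\ge L^{-3}$. As $\lambda^2\tau\to0$, we have

$$
\Pr_z(1+\tau\le z\cdot s\le1+2\tau)\ge\tau e^{-\lambda^2/2}=L^{12}/A .
$$

Given such a value, $z\cdot\xi^\mu$ is Gaussian with mean $(1-2\delta)\,z\cdot s\in[0,1-\tau]$ and variance at most $\lambda^{-2}$. Hence $\mu\notin S$ with conditional probability at least $1/3$. Except with probability $e^{-L^{12}/3}$, both events occur for one of the $A$ vectors $z$. Its two sentinels then have $g_i(s)\ge1+\tau-O(\varepsilon)>1$.

*Fine sentinels.* By (7) and Lemma 1(b), $Y_i\cdot\xi^\nu=1+O(\varepsilon)$ on the sentinel's own group. Lemma 1(a) gives $\|Y_i\|^2=O(A/n)=O(L^{-60})$. Each $v\cdot s$ and $v\cdot\xi^\mu$ is Gaussian with variance at most $L^{-2}$, so we may assume that all are bounded by $1/4$.

For a group other than $a$, the vector $Y_i$ is independent of $(\xi^\mu,s)$. Thus $|g_i|\le1/4+O(\varepsilon)$ in the situations of both (a) and (b).

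For group $a$ in the situation of (a), we have $g_i=O(\varepsilon)$ if the guard has value 1. In the other case $g_i=1-1/N$, because $g_i$ depends only on $V$, the guard and the main port. This completes (a).

It remains to treat group $a$ at the cue. For fixed $u$ and random $F$, the change $u\cdot(s-\xi^\mu)$ has mean $-2(K/N)\,u\cdot\xi^\mu$ and variance at most $4(K/N)\|u\|^2$. Apply Chebyshev's inequality, with deviation $L^{-2}\sqrt{K/N}$, to two parts of $g_i(s)-v\cdot s$:

- The guard term is common to the group and has squared norm $1/k$.
- The rest has squared norm $O(1/k^2)$, for each of the $O(kL^2)$ neurons concerned.

Except for a fraction $O(L^6/k)$ of the sets $F$, all these neurons therefore satisfy

$$
|g_i(s)-1-v\cdot s|\le4K/N+2L^{-2}\sqrt{K/N}, \tag{11}
$$

whether or not the guard has been reset. In particular $|g_i(s)|\le4$.

By Markov's inequality, $|F\cap V|\ge K/2$ except for a fraction $O(L^{-2})$ of the sets $F$. Assume this, and suppose $\delta<L^{-3}$. The right side of (11) is then less than $\sqrt\delta/L$.

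Let $x$ be the restriction of $s-\xi^\mu$ to $V$, so that $\|x\|^2=4\delta n$. Lemma 1(a) and Hoeffding's bound give

$$
\|x\|^2-\|\Pi_ax\|^2\le\frac2n\sum_{\nu\in G_a}(\xi^\nu\cdot x)^2\le\Big(2\delta+\frac{2AL^2}n\Big)\|x\|^2\le\frac{\|x\|^2}2 .
$$

So $v\cdot s=v\cdot x$ has variance at least $2\delta/L^2$, and exceeds $\sqrt\delta/L$ with probability at least $1/5$. Outside a negligible event this happens for one of the $\lceil L^2\rceil$ vectors $v$. By (11), its two sentinels have $g_i(s)>1$. ∎

### 4.2 Proof of Theorem 1

There are at most $N^3$ pairs $(\mu,K)$. By Markov's inequality and a union bound, with probability $1-o(1)$ the patterns and Gaussian vectors are such that, for every pair, the negligible events exclude at most a fraction $1/N$ of the sets $F$. Fix such a realisation, and a cue for which both lemmas apply.

*Gates and labels.* While $V$ is admissible, the Hebbian term in (10) for group $a$ equals $2\xi_i^\mu m_\mu/m_*+O(\varepsilon)$. Its magnitude lies between $2-o(1)$ and $2/m_*+o(1)$. A gate of processor $a$ therefore obeys two rules:

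- If $|\sum_uc_uM_u|\ge1-O(\varepsilon)$, it takes the sign of this sum.
- If the sum is $O(\varepsilon)$, it moves exactly to its state in $\xi^\mu$, which has value 0.

So the gates compute as claimed, and they restore their own neurons.

For other groups the Hebbian term is $O(\varepsilon)$, and a gate whose inputs have value 0 is frozen.

By (8), labels with $\mu\notin G_{a',j}$ are frozen whatever the state of the alarm. Labels with $\mu\in G_{a,j}$ are frozen when the alarm root has value 0, and take value 1 when $\sigma M_{\rm al}=1$. Without a command, their neurons can change only to $+1$.

*Fixed points.* In the state $\xi^\mu$ all units have value 0. The gates of processor $a$ reproduce $\xi^\mu$, the sentinels are frozen by Lemma 2(a), and every other neuron is frozen too. Hence $\xi^\mu$ is a fixed point.

*Start of retrieval.* At the cue, all units again have value 0. By Lemma 2(b), until the first command the sentinel neurons can change only to $s_o$, and one sentinel takes value $s_o$ in the first step.

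By (3) and induction, every unit of the alarm keeps $s_oM_u\ge-\varepsilon$, and the value $s_o$ climbs one level per step. All leaves have the same depth, so the root is unchanged until it jumps to value $s_o$.

The labels $\ell_{a,j,s_o}$ with $\mu\in G_{a,j}$ then turn on together. The corresponding gates $x_j$ turn on, and stay on until step 8 whatever the alarm does. Processor $a$ thus starts exactly once, with the correct $b$. All other processors, and their labels and readers, keep value 0.

*Execution.* Only processor $a$ issues commands. Each command climbs the relevant path $\Gamma_d$, while the ports off these paths stay silent. A root keeps displaying its last command, and repeating a command changes nothing.

Steps 1 and 2 leave $V$ in the state $\xi^\mu$. Guard $a$ has value 1, so by Lemma 2(a) the alarm stays at value 0 once it is cleared in step 3.

Every unit rewritten from then on passes only through the states of Lemma 1(b), and sends no signal. After step 5, all neurons are correct except those of processor $a$, its readers, its labels and its paths. Step 6 restores the readers.

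In step 7 each port is cleared after its children have become silent, so it stays cleared until it is rewritten. This step restores all the paths, including the main port.

Step 8 restores the labels. The guard returns to $\xi^\mu$ in one update, and the sentinels stay frozen by the second case of Lemma 2(a). When the ring halts, the remaining gates return to $\xi^\mu$.

The network is now exactly in the state $\xi^\mu$. It has executed $O(N)$ commands, each taking $L^{O(1)}$ steps. Thus $p_\mu^K(T)=O(L^{-2})$ uniformly in $\mu$ and $K$. Since $A^2\ge N^2/(4L^{2\gamma})$, a large enough $C$ proves the theorem for parallel updates.

*Sequential updates.* Update the neurons of each unit, port and circuit layer consecutively, in the following order:

1. the non-leaf ports, by decreasing tree height and from the root down;
2. the processors, from their outputs back to their inputs;
3. the labels, and then the alarm from the root down;
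4. the readers, and then the remaining neurons.

Distinct neurons in one unit, port or layer are not coupled, so no neuron sees a partly updated block. Almost every link delivers the state of the previous step, as in the parallel dynamics. The exceptions are command links, the links from a guard to its sentinels, and the links closing a ring, which may act one step earlier. This only shortens delays, and Lemma 2(b) covers the early reset of the guard. The same proof applies. ∎

## 5. Limits on capacity and retrieval time

We prove Theorem 2 by the counting and symmetrisation arguments of learning theory [5, 18, 20]. Neuron $i$ flips in state $x$ exactly when $\sum_jJ_{ij}x_ix_j<0$. Homogeneous half-spaces in $\mathbb R^N$ split $r\ge N$ points in at most $(er/N)^N$ ways. Fix $K$, and draw one independent cue with $K$ errors for each pattern.

(a) Put $\theta=4N^2\log_2(2e\alpha)/P$. Let $\mathcal E$ be the event that some $J$ fixes all patterns and moves more than a fraction $\theta$ of the cues. Given $\mathcal E$, Chebyshev's inequality shows that this $J$ moves at least $\theta P/2$ of the drawn cues with probability at least $1/2$.

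The joint law is unchanged if any pattern is exchanged with its cue. Fix the $2P$ points and make these exchanges at random. Matrices can mark the points as fixed or moving in at most $(2e\alpha)^{N^2}$ ways. For one marking, the probability that no pattern moves while at least $\theta P/2$ cues do is at most $2^{-\theta P/2}$. Hence

$$
\Pr(\mathcal E)\le2(2e\alpha)^{N^2}2^{-\theta P/2}=2(2e\alpha)^{-N^2}.
$$

A union over $K$ proves (a). In particular, retrieving a fixed positive fraction of the cues requires $P=O(N^2\ln N)$.

(b) Given the drawn cues, the patterns are independent, and each is uniform on a set of size $Q=\binom NK$. Given the past, updating one neuron on all $P$ trajectories has at most $(e\alpha)^N$ outcomes. So there are at most $(e\alpha)^{N^2T}$ possible lists of final states. The probability that some list is right in at least $P/4$ places is at most

$$
(e\alpha)^{N^2T}\,2^P\,Q^{-P/4}.
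$$

Take the largest $T\ge1$, if there is one, with $N^2T\log_2(e\alpha)\le(P/8)\log_2Q$. For $N\ge2^{16}$ the bound is at most $Q^{-P/16}\le2^{-N^2/2}$. A matrix that retrieves half of all cues retrieves at least $P/4$ of the drawn ones with probability at least $1/2$. A union over $K$ and the update orders proves (b). ∎

For $K=\lfloor\rho N\rfloor$, part (b) gives $T\ge c_\rho\,\alpha/\ln(e\alpha)$. At the largest load of Theorem 1 this is $N/(\ln N)^{O(1)}$.

## 6. Symmetric couplings

We now prove Theorem 3. Put $\beta=(\ln\alpha)/\alpha$ and $q=\lceil\log_2\alpha\rceil$. Write $\Pr$ for the uniform measure on the cube and $\widehat\Pr$ for the fraction of patterns. The letter $C$ denotes absolute constants.

We use the relative Vapnik–Chervonenkis inequalities [20, Theorem 5.1]. Suppose a class of sets splits $2P$ points in at most $\mathcal S$ ways. Then, with probability at least $1-e^{-N}$, every set $E$ in the class satisfies

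$$
\Pr(E)\le2\widehat\Pr(E)+C(\ln\mathcal S+N)/P,
$$

and the same holds with the two measures exchanged. For the sets $\{x:x_i(u\cdot x)>t\}$, with arbitrary $i,u,t$, the last term is at most $C\beta$. For intersections of $q$ such sets it is at most $Cq\beta$.

*The diagonal must be large.* Let $d_i=J_{ii}$, $h_i(x)=\sum_{j\ne i}J_{ij}x_j$ and $r_i^2=\sum_{j\ne i}J_{ij}^2$. The set $\{x_ih_i<-d_i\}$ contains no pattern, so it has measure at most $C\beta$. Since $x_i$ is independent of $h_i$, for large $\alpha$ this forces

$$
d_i\ge0,\qquad \Pr(|h_i|>d_i)\le C\beta .
$$

The Paley–Zygmund inequality gives $\Pr(|h_i|\ge r_i/2)\ge3/16$, so $d_i\ge r_i/2$. A neuron with $d_i=0$ thus has zero field and never moves. We may assume $d_i>0$ on $F$.

*Every flip dissipates energy.* Let $\mathcal H(x)=-\frac12\sum_{i\ne j}J_{ij}x_ix_j$. A flip of neuron $i$ lowers $\mathcal H$ by more than $2d_i$. For $i\in F$ put $Z_i(x)=x_i\sum_{j\notin F}J_{ij}x_j$. If $x^F$ is $x$ flipped on $F$, then $\mathcal H(x^F)-\mathcal H(x)=2\sum_{i\in F}Z_i(x)$. Every site of $F$ must flip at least once, so retrieval requires

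$$
\sum_{i\in F}\big(Z_i(\xi^\mu)-d_i\big)>0. \tag{12}
$$

*Positive terms are rare and small.* Since $Z_i=x_i(h_i(x)+h_i(x^F))/2$, we have $\Pr(Z_i>d_i)\le C\beta$. Thus at most $r=\lceil CN\ln\alpha\rceil$ patterns have $Z_i>d_i$.

A fixed signed sum $W$ of at most $r$ patterns satisfies $\mathbb E\,e^{\|W\|^2/(4r)}\le2^{N/2}$. There are at most $(2eP/r)^r$ such sums. With probability at least $1-e^{-N}$, all of them therefore have norm at most $Cr\sqrt{\ln\alpha}$. The Cauchy–Schwarz inequality and $r_i\le2d_i$ give

$$
\frac1P\sum_\mu\big(Z_i(\xi^\mu)-d_i\big)_+\le C\beta\sqrt{\ln\alpha}\;d_i . \tag{13}
$$

Let $F_0$ consist of the $8q^2$ sites of $F$ with the largest $d_i$, or all of $F$ if it is smaller. Outside a fraction $Cq^2\beta$ of the patterns, $Z_i\le d_i$ on $F_0$. If $F_0=F$, we are done.

Otherwise put $d_i'=\min(d_i,\min_{j\in F_0}d_j)$ and $G=\sum_{i\in F}d_i'$. Then $d_i'\le G/(8q^2)$, and $d_i'=d_i$ off $F_0$. By (13) and Markov's inequality, outside a further fraction $Cq\beta\sqrt{\ln\alpha}$ the positive terms of (12) add up to at most $G/q$. Any remaining pattern that satisfies (12) has

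$$
\sum_{i\in F:\,Z_i\le0}d_i'\le G/q . \tag{14}
$$

*Few patterns satisfy (14).* Draw $q$ sites independently with probabilities $d_i'/G$. Under (14), they are distinct and all have $Z_i>0$ with probability at least $(1-1/q)^q-1/16\ge3/16$.

For any $q$ distinct sites of $F$, the event that all have $Z_i>0$ has uniform measure at most $2^{-q}$, as one sees by conditioning on the sites outside $F$. It therefore contains at most a fraction $Cq\beta$ of the patterns. Averaging over the drawn sites, at most a fraction $Cq\beta$ of the patterns satisfy (14).

In total, at most $Cq^2\beta P\le CN(\ln\alpha)^3$ patterns can be retrieved. ∎

For the Hebbian model of [13], a similar argument covers parallel updates at all times. Let $W=\sum_\nu\xi^\nu(\xi^\nu)^{\mathsf T}$. For large $\alpha$, its least eigenvalue is at least $P/2$ except with probability $2e^{-cP}$ [21, Theorem 4.6.1]. A parallel step $s\to s+x$ then raises $s^{\mathsf T}Ws$ by $2x^{\mathsf T}Ws+x^{\mathsf T}Wx$, which is at least $2P$ per flipped neuron.

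Let $X_\nu$ and $X_\nu'$ be the sums of $\xi_i^\nu\xi_i^\mu$ over $F$ and its complement. For $\alpha\ge4$, retrieval requires $\sum_{\nu\ne\mu}X_\nu X'_\nu\ge PK/4$. Apply Chernoff's bound with $\mathbb E\,e^{tX_\nu X'_\nu}\le(1-t^2KN)^{-1/2}$ at $t=1/(8N)$. The probability that a given cue is ever retrieved is then at most $e^{-\alpha K/64}+2e^{-cP}$.

## Conclusion

Auto-interactions do allow a high-storage regime with error correction. They raise the capacity of a pairwise network for unbiased random patterns from at most $2N$ to $N^{2+o(1)}$, with exact retrieval from random errors ranging from a single neuron to any fixed fraction below one half. The instability found in [13], on the other hand, extends to every symmetric network with asynchronous updates.

Our construction establishes a capacity and is not proposed as a biological learning rule. It uses finely tuned couplings, a noiseless dynamics and a large power of $\ln N$, and it treats random errors only. The optimal power of the logarithm remains open. So does the capacity of general symmetric networks under parallel updates.
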